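\documentclass[amsmath,amssymb,aps,pra,onecolumn]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\PP}{\mathbb P}
\newcommand{\br}{{\bf r}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bG}{{\bf G}}
\newcommand{\btau}{\boldsymbol\tau}
\begin{document}

\title{Exact $k^{-2}$ kinetic energy spectra at the onset of Rayleigh-Taylor and
Kelvin-Helmholtz instabilities in binary Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

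\begin{abstract}
Simulations of immiscible binary Bose-Einstein condensates, driven by opposite forces in a
circular box, show kinetic energy spectra that have been identified with the Kolmogorov law
$k^{-5/3}$ at the onset of the Rayleigh-Taylor and Kelvin-Helmholtz instabilities. We determine
the onset spectra from the full nonlinear Gross-Pitaevskii equations, with no assumption on
vortex production. In the limit of large scale separation, we prove that the band-averaged
incompressible and compressible spectra of each species both follow $k^{-2}$. The law holds from
wavenumbers well above the inverse box radius $1/R$ to wavenumbers well below the inverse
distance traveled by the fluid, up to a logarithmic factor. A Kolmogorov range is therefore
excluded there. The two amplitudes are boundary integrals of the tangential and normal
components of an explicit flow. For the Kelvin-Helmholtz case at times long compared with the
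sound crossing time, they equal $\bar\rho\nu^2t^2R/2\pi$ times $2+\pi-4/\pi$ and
$16/9-8/(3\pi^2)$, where $\bar\rho$ is the mass density and $\nu$ the acceleration. The
compressible spectrum survives when the sound energy vanishes, because it is produced by the
motion of the interface.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec1}

In a classical fluid, the usual signature of developed turbulence is Kolmogorov's energy
spectrum $k^{-5/3}$~\cite{Kolmogorov}, which reflects a flux of energy across scales. A power law
can also appear without any such flux. A velocity field that jumps across a smooth surface has
the spectrum $k^{-2}$, as is known for vortex sheets~\cite{Townsend}. This is a form of Porod's
law for sharp interfaces~\cite{Porod,Bray}, and interface singularities are known to affect
the spectra of multiphase flows~\cite{Ramirez}. Over one decade in $k$, the two laws differ by a
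factor of only about two, so they are hard to separate numerically.

In Bose-Einstein condensates (BECs), spectra are computed from the density-weighted velocity,
split into incompressible and compressible parts~\cite{Nore,Bradley2012,Bradley2022}. The first
part is usually attributed to vortices and the second to sound. The $k^{-3}$ behavior of the
incompressible part at large $k$ is explained by the vortex cores~\cite{Bradley2012}, while a
$k^{-5/3}$ behavior at smaller $k$ is taken as evidence of a cascade. A recent review is
Ref.~\cite{Review}.

Immiscible mixtures have an interface, which supports Rayleigh-Taylor (RT) and Kelvin-Helmholtz
(KH) instabilities~\cite{Sasaki,Takeuchi,Geng,Huh}. Kolmogorov scaling was found numerically in
strongly driven mixtures in Refs.~\cite{Kobyakov,Kadokura}. Kumar, Sabari, Gammal and
Tomio~\cite{Kumar} simulated a $^{85}$Rb-$^{87}$Rb mixture in a circular box, subject to RT
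forcing, KH forcing, or a quench to the miscible regime. They reported approximate $k^{-5/3}$
ranges during short intervals at the onset of the instabilities. In the KH case this behavior
appeared also in the compressible spectrum, which they attributed to the coupling between the
two kinds of modes, and the incompressible spectrum deviated toward $k^{-2}$. Further
$k^{-5/3}$ ranges have since been reported for quenches~\cite{Tomio} and for impulsively driven
interfaces~\cite{Giri}. All these exponents were read from simulations. To our knowledge,
neither the exponent nor the amplitude of the onset spectra has been derived from the equations
of motion.

In this work we give such a derivation for the two forced cases, in the geometry of
Ref.~\cite{Kumar}. We prove that the solution of the coupled Gross-Pitaevskii (GP) equations
stays close in energy norm to an explicit discontinuous flow, as long as the fluid has moved a
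small fraction of the box radius. The spectra then follow $k^{-2}$, with exact amplitudes, in a
window whose width grows without bound with the scale separation. The estimate is uniform in the
sound speed above a fixed value and in the degree of immiscibility, and it allows a small mass
imbalance.

The result cannot be obtained by linearizing the GP equations. The interface is unstable, and in
the regime of interest it can roll up and shed many vortices long before the spectrum is
measured. We leave this process unrestricted, and bound only the energy and the number of atoms
that it can involve. The tool is the modulated energy of Brenier~\cite{Brenier}, which has been
applied to coupled Schr\"odinger equations with a smooth limiting flow~\cite{LinZhang,GaoLeeLin}.
Here the limiting flow is a vortex sheet, for which even weak solutions of the Euler equations
are not unique~\cite{Szekelyhidi}. We therefore smooth the sheet over the distance that the fluid
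travels, and couple the modulated energy to the mass that has crossed the interface. Energy
bounds of a similar kind are known for classical boundary layers~\cite{Vasseur} and classical RT
mixing~\cite{Kalinin}. Porod tails of domain walls in the momentum and spin distributions of
binary gases were discussed in Ref.~\cite{Karl}. That a jump gives $k^{-2}$ is thus not new. What
is new is the proof that this contribution dominates the kinetic energy spectra of the nonlinear
dynamics, together with its window and its amplitudes.

Section~\ref{sec2} presents the model, the spectra and the analytical tools. In
Sect.~\ref{sec3} we state and prove the theorem, and apply it to the RT and KH instabilities.
Section~\ref{sec4} summarizes the results and their limits.

\section{Mean-field model for a forced binary BEC in a circular box}
\label{sec2}

Consider two planar condensates with atomic masses $m_j$ and couplings $g_{jl}>0$, in a disk of
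radius $R$ with a hard wall. Let $n_1$ and $n_2$ be bulk densities at equal pressure,
$g_{11}n_1^2=g_{22}n_2^2$. We measure lengths in units of $R$, times in units of an observation
time $T$, and mass densities in units of $\bar\rho=m_1n_1$. After the chemical potentials
$g_{jj}n_j$ are removed, the GP equations in the unit disk $\Omega$ read
\begin{gather}
{\rm i}\epsilon_j\partial_t\psi_j=-\frac{\epsilon_j^2}{2}\nabla^2\psi_j
+\Big(\eta\,U_j+\frac{\partial W}{\partial\rho_j}\Big)\psi_j,\qquad
\psi_j|_{\partial\Omega}=0,\qquad 0\le t\le1,\label{GP}\\
W=\frac{c^2}{2}(s-1)^2+\gamma\rho_1\rho_2,\qquad
s=\alpha_1\rho_1+\alpha_2\rho_2,\qquad \rho_j=|\psi_j|^2 .\nonumber
\end{gather}
The parameters are
\begin{equation*}
\epsilon_j=\frac{\hbar T}{m_jR^2},\quad c=\frac{c_sT}{R},\quad \eta=\frac{\nu T^2}{R},\quad
\alpha_1=1,\quad\alpha_2=\frac{m_1n_1}{m_2n_2},\quad \gamma=(\delta-1)c^2\alpha_2 ,
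\end{equation*}
where $c_s=(g_{11}n_1/m_1)^{1/2}$ is the sound speed, $\nu$ is the scale of the applied
acceleration, and $\delta=g_{12}/\sqrt{g_{11}g_{22}}$. Thus $\eta$ measures the distance traveled
by the fluid in units of $R$. We take $T\ge R/c_s$, so that $c\ge1$. Earlier times correspond to
$t<1$.

The potentials $U_j$ are fixed real functions, smooth on $\overline\Omega$ and piecewise constant
in time, with finitely many switching times. We write $\bF_j=-\nabla U_j$. Solutions are taken
continuous in time with values in $H^2\cap H^1_0$, the class in which the argument of
Ref.~\cite{Brezis} gives global existence. Below, $\|\cdot\|$ is the $L^2(\Omega)$ norm, and
$X\lesssim Y$ means $X\le CY$ with a constant $C$ that depends only on the $U_j$.

\subsection{Immiscible initial states}

We assume $\delta\ge1$, so that $\gamma\ge0$. Let $\Omega_1$ and $\Omega_2$ be the upper and lower
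half disks, $\chi_j$ their indicator functions, and $\Gamma$ the diameter $y=0$. The initial state
enters only through its energy and its misplaced mass,
\begin{equation*}
E_0=\int_\Omega\Big(\sum_j\frac{\epsilon_j^2}{2}|\nabla\psi_j|^2+W\Big)\Big|_{t=0},\qquad
M_0=\sum_j\int_{\Omega\setminus\Omega_j}\rho_j\Big|_{t=0}.
\end{equation*}
With $\epsilon=\max_j\epsilon_j$ and $\Delta=|\alpha_2-1|$, define
\begin{equation}
b=\eta+M_0+\Delta^2+\frac{E_0+\epsilon}{\eta^2},\qquad L=\ln\frac1b,\qquad h=bL^3 .
\label{b}
\end{equation}
For $^{85}$Rb-$^{87}$Rb with equal intraspecies scattering lengths,
$\alpha_2=(m_1/m_2)^{3/2}$ and $\Delta^2\approx10^{-3}$.

States with arbitrarily small $b$ exist. Fix a smooth nondecreasing function $\vartheta$, equal
to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\xi=\epsilon/c$ be the healing length, and
take
$\psi_j=\alpha_j^{-1/2}\,\vartheta\big((1-|\br|)/\xi\big)\,\vartheta(\pm y/\xi)$, with the upper
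sign for $j=1$. Then $M_0=0$ and $E_0\lesssim\epsilon^2/\xi+c^2\xi\lesssim\epsilon c$. The ground
state with the same atom numbers has no larger energy. Whenever $E_0\lesssim\epsilon c$, the last
term of $b$ is at most of order $\xi/{\rm Ma}^2$, where ${\rm Ma}=\eta/c$ is the Mach number. For a
sufficiently short healing length, and $M_0+\Delta^2\le\eta$, we therefore have $b\lesssim\eta$.

\subsection{Decomposition of the kinetic energy spectrum}

The mass current of species $j$ is $\bJ_j=\epsilon_j\,{\rm Im}(\psi_j^*\nabla\psi_j)$. Its
density-weighted velocity is $\bu_j=\bJ_j/\sqrt{\rho_j}$, set to zero where $\rho_j=0$ and outside
$\Omega$. Let $\hat\bu(\bk)=(2\pi)^{-1}\int e^{-{\rm i}\bk\cdot\br}\bu\,d^2r$, and let $\hat\bu_I$
and $\hat\bu_C$ be its parts perpendicular and parallel to $\bk$. For $X=I,C$, the spectrum and
the energy above the wavenumber $k$ are
\begin{equation}
{\cal K}_{j,X}(k)=\frac k2\int_0^{2\pi}|\hat\bu_{j,X}|^2\,d\phi_k,\qquad
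{\cal T}_{j,X}(k)=\int_k^\infty{\cal K}_{j,X}(k')\,dk' .
\label{spectra}
\end{equation}
Up to a constant factor for each species, these are the spectra of Ref.~\cite{Kumar}. We write
${\cal T}_X[\bu](k)$ for the same quantity computed from any field $\bu$. By Parseval's theorem
and the triangle inequality,
\begin{equation}
\Big|\sqrt{{\cal T}_X[\bu](k)}-\sqrt{{\cal T}_X[\bu'](k)}\Big|\le\|\bu-\bu'\| .
\label{tri}
\end{equation}

\subsection{Reference flow}

Let $\bF=\chi_1\bF_1+\chi_2\bF_2$, and let $(\bV,P)$ solve the linear acoustic problem
\begin{equation}
\partial_t\bV+\nabla P=\bF,\qquad\partial_tP+c^2\dv\bV=0,\qquad\bV\cdot\bn|_{\partial\Omega}=0,
\label{ac}
\end{equation}
with zero initial data. Write $\bF=\PP\bF+\nabla\Pi$, where $\PP$ is the orthogonal projection
onto divergence-free fields tangent to the wall, and $\Pi$ has zero mean. Then
$\bV=\bw+\nabla\varphi$, with $\bw=\int_0^t\PP\bF\,dt'$.

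Since each $\bF_j$ is a gradient, $\bw$ is the flow of a vortex sheet on $\Gamma$, with strength
\begin{equation}
q(x,t)=\int_0^t\partial_x(U_1-U_2)(x,0,t')\,dt' .
\label{q}
\end{equation}
With $z=x+{\rm i}y$, the method of images gives
\begin{equation}
w_x-{\rm i}w_y=\frac1{2\pi{\rm i}}\int_{-1}^1q(x',t)
\Big[\frac1{z-x'}+\frac{x'}{1-x'z}\Big]dx' .
\label{w}
\end{equation}
A Cauchy integral with smooth density is continuous up to its contour from either side, and
behaves as a logarithm plus a bounded term at the endpoints~\cite{Muskhelishvili}. Hence $\bw$ is
continuous on each closed half disk except at $z=\pm1$, where
\begin{equation}
w_x=O(1),\qquad w_y=\mp\frac{q(\pm1,t)}{\pi}\ln|z\mp1|+O(1).
\label{log}
\end{equation}

For the acoustic part, let $e_n$ be the normalized nonconstant Neumann eigenfunctions of the disk,
$-\nabla^2e_n=\kappa_n^2e_n$. If $\Pi$ jumps by $\sum_n\Pi^{(m)}_ne_n$ at the switching time $t_m$,
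including $t_0=0$, then
\begin{equation}
\varphi=\sum_{t_m<t}\sum_n\Pi_n^{(m)}\frac{\sin c\kappa_n(t-t_m)}{c\kappa_n}\,e_n,\qquad
P=\sum_{t_m<t}\sum_n\Pi_n^{(m)}\big[1-\cos c\kappa_n(t-t_m)\big]e_n .
\label{modes}
\end{equation}

We use three standard facts~\cite{LionsMagenes,Temam,Grisvard}. First, multiplication by $\chi_j$
is bounded on $H^a(\Omega)$ for $0\le a<1/2$. Second, $\PP$ is bounded on $H^a(\Omega)$ for
$0\le a\le1$. Third, for $g=\sum g_ne_n$, the norm $|g|_a=(\sum\kappa_n^{2a}|g_n|^2)^{1/2}$
controls $\|g\|_{H^a}$ for all $a\ge0$, and is equivalent to it for $a<3/2$. It follows that
$\nabla\Pi\in H^{3/8}$ and, by Eq.~(\ref{modes}),
\begin{equation}
|\Pi|_{11/8}+|P|_{11/8}+c\,|\varphi|_{19/8}\lesssim1 .
\label{reg}
\end{equation}
By Sobolev embedding, $\nabla\varphi$ is H\"older continuous on $\overline\Omega$, with H\"older
norm $\lesssim1/c$.

The traces of $\bV$ on $\partial\Omega_j$, taken from inside $\Omega_j$, are thus square
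integrable. With $\btau$ the counterclockwise unit tangent, we define
\begin{equation}
A_{j,I}(t)=\frac1{2\pi}\oint_{\partial\Omega_j}(\bV\cdot\btau)^2\,dl,\qquad
A_{j,C}(t)=\frac1{2\pi}\int_{-1}^1V_y(x,0,t)^2\,dx .
\label{A}
\end{equation}

\subsection{Analytical approach}

The first tool compares a GP solution with a smooth flow. Let $\bv$ and $p$ be smooth in space,
continuous and piecewise $C^1$ in time, with
\begin{equation}
\partial_tp+c^2\dv\bv=0,\qquad\bv\cdot\bn|_{\partial\Omega}=0 .
\label{constraint}
\end{equation}
Set $\bD_j=\epsilon_j\nabla\psi_j-{\rm i}\bv\psi_j$ and $\sigma=s-1-p/c^2$, and define the
modulated energy
\begin{equation}
H=\int_\Omega\Big(\frac12\sum_j|\bD_j|^2+\frac{c^2}2\sigma^2+\gamma\rho_1\rho_2\Big).
\end{equation}
With $\bQ_j=\bJ_j-\rho_j\bv$, we have $\psi_j^*\bD_j=\frac12\epsilon_j\nabla\rho_j+{\rm i}\bQ_j$.
Therefore
\begin{equation}
|\bQ_j|\le\sqrt{\rho_j}\,|\bD_j|,\qquad\epsilon_j|\nabla\rho_j|\le2\sqrt{\rho_j}\,|\bD_j| .
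\label{QD}
\end{equation}

\begin{lemma}\label{lem1}
Between switching times, with summation over the Cartesian indices $a,a'$,
\begin{align}
\frac{dH}{dt}={}&\sum_j\int\bQ_j\cdot\big(\eta\bF_j-\partial_t\bv-\bv\cdot\nabla\bv
-\alpha_j\nabla p\big)
-\sum_j\frac{\epsilon_j^2}4\int\nabla\rho_j\cdot\nabla\dv\bv\nonumber\\
&-\sum_j\int{\rm Re}(D_{j,a}D^*_{j,a'})\,\partial_av_{a'}
-\int\Big(\frac{c^2}2\sigma^2+\gamma\rho_1\rho_2\Big)\dv\bv-\int\sigma\dv(p\bv).
\label{dH}
\end{align}
\end{lemma}

\noindent{\it Proof.} Let $\rho=\rho_1+\rho_2$ and $\bJ=\bJ_1+\bJ_2$, and let $E(t)$ be the energy
that defines $E_0$, evaluated at time $t$. Expanding the squares,
\begin{equation*}
H=E+\int\Big[-\bJ\cdot\bv+\frac12\rho|\bv|^2-(s-1)p+\frac{p^2}{2c^2}\Big].
\end{equation*}
Equation~(\ref{GP}) gives $\partial_t\rho_j+\dv\bJ_j=0$, the energy balance
$dE/dt=\eta\sum_j\int\bJ_j\cdot\bF_j$, and the momentum balance
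\begin{equation*}
\frac d{dt}\int\bJ\cdot\bv=\int\big(\bJ\cdot\partial_t\bv+{\cal P}\dv\bv\big)
+\sum_j\int\Big[\epsilon_j^2\,{\rm Re}(\partial_a\psi_j\partial_{a'}\psi_j^*)\,\partial_av_{a'}
+\frac{\epsilon_j^2}4\nabla\rho_j\cdot\nabla\dv\bv+\eta\rho_j\bF_j\cdot\bv\Big].
\end{equation*}
Here ${\cal P}=\sum_j\rho_j\,\partial W/\partial\rho_j-W=W+c^2(s-1)$ is the pressure. The boundary
terms vanish because $\psi_j=0$ and $\bv\cdot\bn=0$ on the wall. These balances do not use the
phases, so they hold in the presence of vortices.

From the definition of $\bD_j$,
\begin{equation*}
\epsilon_j^2\,{\rm Re}(\partial_a\psi_j\partial_{a'}\psi_j^*)\,\partial_av_{a'}
={\rm Re}(D_{j,a}D^*_{j,a'})\,\partial_av_{a'}+\bJ_j\cdot\nabla\frac{|\bv|^2}2
+\bQ_j\cdot(\bv\cdot\nabla\bv).
\end{equation*}
The middle term cancels against the one that comes from $\int\frac12|\bv|^2\partial_t\rho$. Also,
$\int p\,\partial_ts=\sum_j\alpha_j\int\bQ_j\cdot\nabla p+\int s\,\bv\cdot\nabla p$. We thus obtain
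the first three sums in Eq.~(\ref{dH}), and the remainder
$-\int({\cal P}\dv\bv+s\,\bv\cdot\nabla p+\sigma\partial_tp)$. By Eq.~(\ref{constraint}) and
$s=1+\sigma+p/c^2$, its integrand equals
\begin{equation*}
\Big(\frac{c^2}2\sigma^2+\gamma\rho_1\rho_2\Big)\dv\bv+\sigma\dv(p\bv)
+\dv\Big[\Big(p+\frac{p^2}{2c^2}\Big)\bv\Big].
\end{equation*}
The last term integrates to zero. \hfill$\square$

\medskip
The second tool is Porod's law for a square-integrable density on a curve. Results of this type
are due to Agmon and H\"ormander~\cite{AgmonHormander}. We include a short proof of the form that
we need.

\begin{lemma}\label{lem2}
For real $g\in L^2(\partial\Omega_j)$, let
$\hat g(\bk)=(2\pi)^{-1}\oint g\,e^{-{\rm i}\bk\cdot\br}dl$ and
$S_k[g]=\frac k2\int_{|\bk'|>k}|\hat g(\bk')|^2\,|\bk'|^{-2}d^2k'$. Then $S_k[g]\lesssim\oint g^2dl$.
Moreover, $S_k[g]\to(2\pi)^{-1}\oint g^2dl$ as $k\to\infty$, uniformly for $g$ in a compact subset
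of $L^2(\partial\Omega_j)$.
\end{lemma}

\noindent{\it Proof.} Let $\Phi(x)=\int_x^\infty J_0(x')\,dx'/x'$, with $J_0$ the Bessel function.
It is logarithmic at $x=0$. One integration by parts, using $xJ_0=(xJ_1)'$, gives
$\Phi=O(x^{-3/2})$ at infinity. Hence $|\Phi(x)|\lesssim x^{-1/2}(1+x)^{-1}$, and
$\int_0^\infty\Phi\,dx=\int_0^\infty J_0\,dx=1$. On $\partial\Omega_j$, the distance $|\br-\br'|$
is comparable to the distance along the curve, so
\begin{equation}
\sup_{\br\in\partial\Omega_j}\oint k\,\big|\Phi(k|\br-\br'|)\big|\,dl'\lesssim1 .
\label{schur}
\end{equation}
Integrate over $k<|\bk'|<k_2$, taking the angle first, and let $k_2\to\infty$. By
Eq.~(\ref{schur}) and the Schur test, the term from the upper limit is $O(1/k_2)$. This gives
\begin{equation*}
S_k[g]=\frac1{4\pi}\oint\!\!\oint g(\br)\,g(\br')\,k\,\Phi(k|\br-\br'|)\,dl\,dl' ,
\end{equation*}
and the Schur test gives the stated bound. Let $g$ be continuous, and let $\br$ not be a corner.
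Rescaling the arc length by $k$, dominated convergence shows that the integral over $l'$ of
$g(\br')\,k\,\Phi(k|\br-\br'|)$ tends to $2g(\br)$. With Eq.~(\ref{schur}), this proves the limit
for continuous $g$. The quadratic forms $S_k$ are uniformly bounded, so the limit extends to all
of $L^2$ and is uniform on compact sets. \hfill$\square$

\section{Onset spectra of the forced instabilities}
\label{sec3}

\begin{theorem}\label{thm}
Fix the potentials $U_j$. There are a constant $C$, and a bounded function $\varpi$ with
$\varpi(k)\to0$ as $k\to\infty$, such that the following holds for every solution of
Eq.~(\ref{GP}) with $c\ge1$, $\gamma\ge0$ and $b\le1/e$, and for all $t\in[0,1]$.

(i) The misplaced mass and the density-weighted velocities satisfy
\begin{equation}
\sum_j\int_{\Omega\setminus\Omega_j}\rho_j\le CbL,\qquad
\|\bu_j-\eta\chi_j\bV\|^2\le C\eta^2h .
\label{main1}
\end{equation}

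(ii) For $j=1,2$, for $X=I,C$, and for all $k\ge1$,
\begin{equation}
\Big|\frac1\eta\sqrt{k\,{\cal T}_{j,X}(k)}-\sqrt{A_{j,X}(t)}\Big|\le\varpi(k)+C\sqrt{kh}.
\label{main2}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Fix $t\in(0,1]$ and $\lambda>1$, and suppose that $q(1,t)\neq0$ or $q(-1,t)\neq0$. Then all four
amplitudes $A_{j,X}(t)$ have a positive lower bound independent of $c\ge1$. As $k\to\infty$ and
$kh\to0$,
\begin{equation}
\int_k^{\lambda k}{\cal K}_{j,X}(k')\,dk'=[1+o(1)]\int_k^{\lambda k}
\frac{\eta^2A_{j,X}(t)}{k'^2}\,dk' .
\label{band}
\end{equation}
\end{corollary}

\noindent{\it Proof of the corollary.} By Eq.~(\ref{log}), $w_y$ diverges at one of the points
$z=\pm1$, while $w_x$ is bounded there and $\nabla\varphi$ is bounded uniformly in $c$. At that
point the $y$ direction is normal to $\Gamma$ and tangent to the wall. Both integrands in
Eq.~(\ref{A}) therefore exceed $1$ on an arc whose length does not depend on $c$.
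Equation~(\ref{band}) follows by applying Eq.~(\ref{main2}) at $k$ and at $\lambda k$.
\hfill$\square$

\medskip
We abbreviate Eq.~(\ref{band}) as ${\cal K}_{j,X}\simeq\eta^2A_{j,X}k^{-2}$ for $1\ll k\ll1/h$.
The ratio of the energies in two consecutive octaves tends to $1/2$. For a Kolmogorov spectrum it
would be $2^{-2/3}\approx0.63$, so such a spectrum is excluded throughout the window.

Equation~(\ref{main2}) also gives ${\cal T}_{j,X}(1/h)\lesssim\eta^2h$ when $h\le1$. Thus all the
motion at wavenumbers beyond $1/h$, turbulent or not, carries only a fraction $O(h)$ of the
kinetic energy, which is of order $\eta^2$. When $b\lesssim\eta$, the window in physical units is
\begin{equation*}
\frac1R\ll k\ll\frac1{\nu T^2\ln^3(R/\nu T^2)} .
\end{equation*}

\subsection{Proof of the theorem}

Put $\ell=bL$. Then $\eta\le b\le\ell\le1/e$, and also $\eta L\le\ell$, $\Delta^2\le\ell$,
$\epsilon\le\ell^3$ and $E_0\le\eta^2\ell$. The bound $\Delta^2\le1/e$ keeps $\alpha_2$ between two
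absolute positive constants.

\subsubsection*{\bf Smoothing of the reference flow}

Let $\bff=\bF_2+\vartheta(y/\ell)(\bF_1-\bF_2)$. It differs from $\bF$ only for $0<y<\ell$, so
$\|\bff-\bF\|\lesssim\sqrt\ell$. Its vorticity $\omega=\curl\bff$ is supported in the same strip,
with $|\omega|\lesssim\ell^{-1}$ and $|\nabla\omega|\lesssim\ell^{-2}$. We have
$\PP\bff=(-\partial_y\Psi,\partial_x\Psi)$, where $\nabla^2\Psi=\omega$ and $\Psi=0$ on the wall.
We claim that
\begin{equation}
\|\PP\bff\|_\infty\lesssim L,\qquad\|\nabla\PP\bff\|\lesssim\ell^{-1/2},\qquad
\|\nabla\PP\bff\|_\infty\lesssim L/\ell .
\label{Pf}
\end{equation}
The first bound follows by integrating over the strip, since the gradient of the Green function
of the disk is $O(1/|\br-\br'|)$. The second is the estimate $\|\Psi\|_{H^2}\lesssim\|\omega\|$.
For the third, the global Schauder estimate~\cite{GT} gives
$\|\Psi\|_{C^{2,1/2}}\lesssim\|\omega\|_{C^{1/2}}\lesssim\ell^{-3/2}$. We then apply the
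interpolation inequality
$\|\nabla g\|_\infty\lesssim\ell^{-1}\|g\|_\infty+\ell^{1/2}\|g\|_{C^{1,1/2}}$ to $g=\PP\bff$.

Let a subscript $\ell$ denote truncation of an eigenfunction expansion to
$\kappa_n\le\ell^{-4/3}$. For $a'\ge a$, we have
$|g_\ell|_{a'}\le\ell^{-4(a'-a)/3}|g|_a$, and also $|g-g_\ell|_{a-3/8}\le\ell^{1/2}|g|_a$. With
Eq.~(\ref{reg}) and the embedding $H^{9/8}\subset L^\infty$, this gives
\begin{gather}
\|\nabla(\Pi-\Pi_\ell)\|+\|\nabla(\varphi-\varphi_\ell)\|\lesssim\sqrt\ell,\qquad
\|\nabla\nabla^2\varphi_\ell\|_\infty\lesssim\ell^{-7/3},\nonumber\\
\|\nabla\Pi_\ell\|_\infty+\|\nabla P_\ell\|_\infty+\|\nabla\nabla\varphi_\ell\|_\infty
\lesssim\ell^{-1}.
\label{trunc}
\end{gather}

We now choose
\begin{equation*}
\bv=\eta\Big(\int_0^t\PP\bff\,dt'+\nabla\varphi_\ell\Big),\qquad p=\eta P_\ell .
\end{equation*}
This pair is zero at $t=0$, satisfies Eq.~(\ref{constraint}), and obeys
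$\partial_t\bv+\nabla p=\eta(\PP\bff+\nabla\Pi_\ell)$. Equations~(\ref{reg}), (\ref{Pf})
and~(\ref{trunc}) imply
\begin{gather}
\|\bv\|_\infty\lesssim\eta L\le\ell,\qquad\|\nabla\bv\|_\infty\lesssim1,\qquad
\|\nabla\bv\|\lesssim\eta\ell^{-1/2},\qquad\|\bv-\eta\bV\|\lesssim\eta\sqrt\ell,\nonumber\\
\|p\|_\infty+\|\nabla p\|\lesssim\eta,\qquad\|\nabla p\|_\infty\lesssim1,\qquad
\epsilon\,\|\nabla\dv\bv\|_\infty\lesssim\eta\ell^{2/3}.
\label{vb}
\end{gather}
In particular, $\|\bv\cdot\nabla\bv\|+\|\dv(p\bv)\|\lesssim\eta\sqrt\ell$.

The factor that multiplies $\bQ_j$ in Eq.~(\ref{dH}) equals $\eta(\bF_j-\bF)+\bG_j$, where
\begin{equation*}
\bG_j=\eta\,\PP(\bF-\bff)+\eta\nabla(\Pi-\Pi_\ell)+(1-\alpha_j)\nabla p-\bv\cdot\nabla\bv .
\end{equation*}
The first two terms add up to $\eta(\bF-\PP\bff-\nabla\Pi_\ell)$, whose supremum is
$\lesssim\eta(L+\ell^{-1})\lesssim1$. Hence
\begin{equation}
\|\bG_j\|\lesssim\eta\sqrt\ell,\qquad\|\bG_j\|_\infty\lesssim1 .
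\label{G}
\end{equation}

\subsubsection*{\bf Energy and misplaced mass}

Let $\zeta_1=1-\vartheta(y/\ell)$ and $\zeta_2=1-\vartheta(-y/\ell)$, and put
$M=\sum_j\int\zeta_j\rho_j$. Since $\zeta_j=1$ outside $\Omega_j$, the misplaced mass is at most
$M$. We show that
\begin{equation*}
Y=\frac H{\eta^2}+M+\ell
\end{equation*}
satisfies $dY/dt\lesssim Y$.

We have $\rho_j\lesssim s\lesssim1+|\sigma|$ pointwise, and $\|\sigma\|^2\le2H$ because $c\ge1$.
For any field $\bG$ that obeys the bounds~(\ref{G}), it follows that
\begin{equation*}
\int\rho_j|\bG|^2\lesssim\|\bG\|^2+\|\sigma\|\,\|\bG\|\,\|\bG\|_\infty\lesssim\eta^2\ell+H,
\qquad\text{so that}\qquad
\int\sqrt{\rho_j}\,|\bD_j|\,|\bG|\lesssim H+\eta^2\ell .
\end{equation*}
By Eq.~(\ref{QD}), this controls two contributions to Eq.~(\ref{dH}): that of $\bG_j$, and that of
the second sum, for which we take $\bG=\epsilon_j\nabla\dv\bv$.

The field $\bF_j-\bF$ is bounded and vanishes on $\Omega_j$. Its contribution is therefore
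$\lesssim\eta\sqrt{HM}\lesssim H+\eta^2M$. The third sum and the integral after it are
$\lesssim\|\nabla\bv\|_\infty H\lesssim H$, where we use $\gamma\ge0$. The last integral is
$\lesssim\sqrt H\,\eta\sqrt\ell$. Altogether,
\begin{equation*}
\frac{dH}{dt}\lesssim H+\eta^2(M+\ell)=\eta^2Y .
\end{equation*}

The gradients of the $\zeta_j$ are $O(1/\ell)$ and are supported in the strip $|y|\le\ell$. The mass
in this strip is
\begin{equation*}
m=\int_{|y|\le\ell}\rho\lesssim\ell+\sqrt\ell\,\|\sigma\|\lesssim\ell+H\le Y .
\end{equation*}
The continuity equations then give
\begin{equation*}
\frac{dM}{dt}=\sum_j\int(\bQ_j+\rho_j\bv)\cdot\nabla\zeta_j
\lesssim\frac{\sqrt{mH}+m\|\bv\|_\infty}{\ell}\lesssim\Big(\frac\eta\ell+1\Big)Y\lesssim Y .
\end{equation*}
At $t=0$ we have $H=E_0\le\eta^2\ell$ and $M\le M_0+m\lesssim\ell$. The function $Y$ is continuous
across the switching times, so Gr\"onwall's inequality yields
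\begin{equation}
H\lesssim\eta^2\ell,\qquad M\lesssim\ell\qquad(0\le t\le1).
\label{HM}
\end{equation}
This proves the first bound in Eq.~(\ref{main1}).

For the second bound, let $j'$ denote the other species. Then
$|\sqrt{\alpha_j\rho_j}-1|\le\sqrt{\alpha_{j'}\rho_{j'}}+|s-1|$. We use this on $\Omega_j$, and
the bound on the misplaced mass on both half disks, to get
\begin{equation*}
\|\sqrt{\rho_j}-\chi_j\|^2\lesssim M+\|s-1\|^2+\Delta^2\lesssim M+H+\eta^2+\Delta^2\lesssim\ell .
\end{equation*}
Since $|\bu_j-\sqrt{\rho_j}\,\bv|\le|\bD_j|$ by Eq.~(\ref{QD}), we conclude that
\begin{equation*}
\|\bu_j-\eta\chi_j\bV\|\le\|\bD_j\|+\|\bv\|_\infty\|\sqrt{\rho_j}-\chi_j\|+\|\bv-\eta\bV\|
\lesssim\eta L\sqrt\ell=\eta\sqrt h .
\end{equation*}
This completes the proof of (i).

\subsubsection*{\bf Spectra}

Inside $\Omega_j$ we have $\curl\bV=0$ and $\dv\bV=\nabla^2\varphi$. As distributions in the plane,
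\begin{equation}
\curl(\chi_j\bV)=-(\bV\cdot\btau)\,\delta_{\partial\Omega_j},\qquad
\dv(\chi_j\bV)=\chi_j\nabla^2\varphi-(\bV\cdot\bn)\,\delta_{\partial\Omega_j},
\label{curldiv}
\end{equation}
where $\delta_{\partial\Omega_j}$ is arc length on the boundary. The points $z=\pm1$ add no further
terms. Indeed, by Eq.~(\ref{log}), the integral of $|\bV|$ over a small arc around them tends to
zero with its radius.

For any field, $k|\hat\bu_I|$ and $k|\hat\bu_C|$ are the moduli of the Fourier transforms of its
curl and its divergence. Therefore
\begin{equation*}
k\,{\cal T}_I[\chi_j\bV](k)=S_k[\bV\cdot\btau],\qquad
\Big|\sqrt{k\,{\cal T}_C[\chi_j\bV](k)}-\sqrt{S_k[\bV\cdot\bn]}\Big|
\le\frac{\|\nabla^2\varphi\|}{\sqrt k}\lesssim\frac1{\sqrt k}.
\end{equation*}
As $t\in[0,1]$ and $c\ge1$ vary, the traces of $\bV$ form a relatively compact subset of
$L^2(\partial\Omega_j)$. This is because $\bw$ stays in a bounded set of a finite-dimensional
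space, and $\nabla\varphi$ is uniformly H\"older continuous. Also, $\bV\cdot\bn$ vanishes on the
wall and equals $\mp V_y$ on $\Gamma$. Lemma~\ref{lem2} now shows that
$k\,{\cal T}_X[\chi_j\bV](k)$ is bounded and tends to $A_{j,X}(t)$, uniformly in $t$ and $c$.
Together with Eqs.~(\ref{tri}) and~(\ref{main1}), this proves (ii). \hfill$\square$

\subsection{Rayleigh-Taylor instability}

The RT forcing of Ref.~\cite{Kumar} has two stages. A seed is first applied to one species, and
the two species are then pushed against each other:
\begin{equation*}
(U_1,U_2)=(-\beta\cos k_0x,\ 0)\quad\text{for }t<t_1,\qquad
(U_1,U_2)=(y,-y)\quad\text{for }t>t_1 .
\end{equation*}
Equation~(\ref{q}) gives $q=\beta k_0\min(t,t_1)\sin k_0x$. If $\beta\sin k_0\neq0$,
Corollary~\ref{cor} applies at every $t>0$. This condition holds for the value $k_0=17.5$ of that
work. Both spectra of both species then follow $k^{-2}$, with amplitudes given by
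Eqs.~(\ref{w}), (\ref{modes}) and~(\ref{A}).

Without the seed, $\bF=-\nabla|y|$ is a gradient, so $\bw=0$. The potential $\varphi$ is then even
in $y$, and $V_y$ vanishes on $\Gamma$. Hence $A_{j,C}=0$ and $A_{j,I}\lesssim c^{-2}$, and the
total kinetic energy is $\lesssim\eta^2(c^{-2}+h)$. In the RT case, the compressible $k^{-2}$
amplitude is thus entirely due to the seed.

\subsection{Kelvin-Helmholtz instability}

For KH forcing, $(U_1,U_2)=(-x,x)$ and $q=-2t$. Corollary~\ref{cor} applies for every $t>0$ and
every $c\ge1$. Equation~(\ref{w}) can be integrated explicitly:
\begin{equation}
w_x-{\rm i}w_y=t\Big[\pm1+\frac{2{\rm i}}\pi B(z)\Big],\qquad
B(z)=\Big(1+\frac1{z^2}\Big)\artanh z-\frac1z ,
\end{equation}
with the upper sign in $\Omega_1$. Since $|\nabla\varphi|\lesssim1/c$, the amplitudes equal those
of $\bw$ up to $O(1/c)$. By symmetry they are the same for both species.

On $\Gamma$ we have $w_x=\pm t$, which contributes $2t^2$ to $\oint(\bw\cdot\btau)^2dl$. On the
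arc $z=e^{{\rm i}\theta}$, $0<\theta<\pi$, we have
$\artanh z=\frac12\ln\cot(\theta/2)+{\rm i}\pi/4$. This gives
\begin{equation*}
\bw\cdot\btau=-\frac{2t}\pi\Big[2\,{\rm Re}\frac{\artanh z}z-1\Big]
=-\frac{2t}\pi\Big[1+2\sum_{n\ge1}\frac{\cos2n\theta}{2n+1}\Big].
\end{equation*}
By Parseval's theorem, the arc contributes
$t^2[4/\pi+(8/\pi)(\pi^2/8-1)]=t^2(\pi-4/\pi)$.

The normal velocity on $\Gamma$ is $w_y=-(2t/\pi)B(x)$. Write $B=\mathsf a+(\mathsf a-x)/x^2$, with
$\mathsf a=\artanh x$. Over $0<x<1$ we have the standard integrals
\begin{equation*}
\int\mathsf a^2=\frac{\pi^2}{12},\quad\int\frac{\mathsf a^2}{x^2}=\frac{\pi^2}6,\quad
\int\frac{\mathsf a}x=\frac{\pi^2}8,\quad\int\mathsf a=\ln2,\quad
\int\frac{\mathsf a}{1+x}=\frac{\pi^2}{24}.
\end{equation*}
An integration by parts, with $(1-x^{-3})/3$ as the primitive of $x^{-4}$, gives
\begin{equation*}
\int_0^1\frac{(\mathsf a-x)^2}{x^4}\,dx
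=\frac23\int_0^1(\mathsf a-x)\Big(\frac1x+1-\frac1{1+x}\Big)dx=\frac{\pi^2}{18}-\frac13 .
\end{equation*}
Hence
$\int_0^1B^2dx=\frac{\pi^2}{12}+2\big(\frac{\pi^2}6-\frac{\pi^2}8\big)+\frac{\pi^2}{18}-\frac13
=\frac{2\pi^2}9-\frac13$.

Restoring physical units, we obtain for each species, when $t\gg R/c_s$,
\begin{align}
{\cal K}_I(k)&\simeq\Big(2+\pi-\frac4\pi\Big)\frac{\bar\rho\,\nu^2t^2R}{2\pi k^2}
\approx0.616\,\frac{\bar\rho\,\nu^2t^2R}{k^2},\label{KI}\\
{\cal K}_C(k)&\simeq\Big(\frac{16}9-\frac8{3\pi^2}\Big)\frac{\bar\rho\,\nu^2t^2R}{2\pi k^2}
\approx0.240\,\frac{\bar\rho\,\nu^2t^2R}{k^2}.\label{KC}
\end{align}
Their ratio, approximately $2.57$, contains no parameter.

\subsubsection*{\bf The compressible spectrum and sound}

The acoustic energy of the reference flow, $\frac12\eta^2(\|\nabla\varphi\|^2+\|P\|^2/c^2)$, is
$\lesssim\eta^2/c^2$. It becomes negligible in the limit in which Eq.~(\ref{KC}) holds. The
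compressible spectrum in that equation therefore does not measure sound. By
Eq.~(\ref{curldiv}), it arises because the region occupied by one species has a moving boundary.

This can be tested by adding the two fields before taking the spectrum. The interface terms then
cancel in the divergence, and Eqs.~(\ref{tri}) and~(\ref{main1}) give
\begin{equation}
{\cal T}_C[\bu_1+\bu_2](k)\lesssim\eta^2\big(c^{-2}k^{-2}+h\big).
\label{sum}
\end{equation}
In the window $1\ll k\ll1/h$, this is much smaller than the compressible energy of either species.

The same cancellation explains why the incompressible energy is the larger one. The compressible
parts of $\chi_1\bw$ and $\chi_2\bw$ are opposite, so each equals, up to sign, half the
compressible part of $(\chi_1-\chi_2)\bw$. Their energies add up to at most $\frac14\|\bw\|^2$,
which is half the total. For the GP solution, the compressible energy summed over the species is
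thus at most the incompressible one, up to $O[\eta^2(c^{-1}+\sqrt h)]$. No vortex in the bulk of
either species is needed for this.

\subsubsection*{\bf Relation to the simulations}

The KH spectra of Ref.~\cite{Kumar} were taken with $\nu=0.7$ and $R=35$, at times from $1.6$ to
$2.9$ in trap units. This corresponds to $\eta$ between $0.05$ and $0.17$. The $k^{-5/3}$ behavior
was reported for $kR$ between about $3$ and $44$. Three features reported there agree
qualitatively with our results: a common slope of the two spectra, a shape that hardly changes in
time, and an incompressible slope close to $-2$.

In those runs, however, $b$ is not asymptotically small, the wall has a finite height, and we have
not evaluated $C$ or $\varpi$. The RT spectra were taken when the distance traveled was already a
sizable fraction of the seed wavelength. The theorem therefore does not fix the slopes of those
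particular curves. It shows that, for hard walls, a slope of $-5/3$ at large scales cannot persist
when the scale separation is increased at the onset.

\section{Conclusions and Summary}
\label{sec4}

We have derived the large-scale kinetic energy spectra of a forced immiscible binary BEC from the
nonlinear GP equations, for times at which the fluid has moved a small fraction of the box. Within
the window $1\ll k\ll1/h$, the band-averaged exponent is $-2$, and the amplitudes are given by
Eq.~(\ref{A}). The result holds whatever vortices are produced.\\

\noindent{\bf RT dynamics:} A sinusoidal seed that exerts a tangential force at the ends of the
interface leads to $k^{-2}$ in both spectra of both species. Without a seed, the compressible
amplitude vanishes.\\

\noindent{\bf KH dynamics:} Both spectra follow $k^{-2}$ for every $c\ge1$. At times long compared
with the sound crossing time they are given in closed form by Eqs.~(\ref{KI}) and~(\ref{KC}). Their
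common exponent requires no coupling between vortices and sound. The amplitude ratio $2.57$, the
growth as $t^2$, and the cancellation~(\ref{sum}) are direct tests for simulations.\\

Three questions lie outside the theorem. It does not cover the quench to the miscible regime, for
which $\gamma<0$. It does not describe the late stage $\eta\gtrsim1$, to which the developed
turbulence of Refs.~\cite{Kobyakov,Kadokura} belongs. Finally, it bounds the energy at
$k\gtrsim1/h$, but does not determine the shape of the spectrum there. A Kolmogorov range may
still exist at the onset inside the mixing layer, at scales of order $h$ and below, but it can
carry only a fraction $O(h)$ of the kinetic energy.

\end{document}
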